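\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\bb}{\mathbb}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Normal covering matrices at double and triple successors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every infinite regular $\theta$, there can be a transitive, uniform, normal $\theta$-covering matrix for $\theta^{++}$. For uncountable $\theta$, this answers a question of Lambie-Hanson, who asked whether a normal $\theta$-covering matrix can exist anywhere other than at the successor of a cardinal of cofinality $\theta$. We also force a transitive, uniform, normal $\omega$-covering matrix for $\omega_3$, which shows that his non-existence theorem for $\omega_n$, $4\leq n<\omega$, is sharp. No large cardinals are used.
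\end{abstract}
\maketitle

\section{Introduction}

A covering matrix writes each ordinal below a regular cardinal $\lambda$ as an increasing union of $\theta$ pieces, so that the pieces of smaller ordinals are absorbed by those of larger ones. It is normal if the order types of the pieces are bounded below $\lambda$. Normal matrices arise at successors of singular cardinals of cofinality $\theta$, where Viale \cite{viale} used them to derive SCH from PFA. Strong hypotheses can transport them to smaller cardinals: by work of Sharon and Viale \cite{sv}, $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_2,\aleph_1)$ would yield a transitive, uniform, normal $\omega$-covering matrix for $\omega_2$.

Lambie-Hanson showed that transitive, uniform, normal $\theta$-covering matrices can exist for $\theta^+$ \cite{lh1} and cannot exist for $\lambda$ when $\theta^{+4}\leq\lambda<\theta^{+\theta}$ \cite[Corollary 6.7]{lh}. He left the cases $\theta^{++}$ and $\theta^{+3}$ open. For uncountable $\theta$, normality alone was problematic. Question 5.9 of \cite{lh} asks whether there can be any normal $\theta$-covering matrix for a cardinal that is not the successor of a cardinal of cofinality $\theta$. We show that each of the following holds in a cofinality-preserving extension of $L$.
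\begin{itemize}
\item For any given infinite regular $\theta$, there is a transitive, uniform, normal $\theta$-covering matrix for $\theta^{++}$ (Theorem \ref{mainthm}).
\item There is a transitive, uniform, normal $\omega$-covering matrix for $\omega_3$ (Theorem \ref{omega3thm}).
\end{itemize}
This answers Question 5.9, settles the case $\theta^{++}$ for all $\theta$, and settles both cases for $\theta=\omega$. We do not settle the case $\theta^{+3}$ for uncountable $\theta$.

The closest earlier result is due to Larson and Lambie-Hanson \cite{llh}. Forcing with a variation of $\bb{P}_{\max}$ over a model of determinacy, they obtained a strongly increasing $\omega_2$-sequence in ${}^\omega\omega$. Sequences of this kind, whose terms dominate club-many predecessors uniformly, appear in our constructions as well. The further task here is to bound order types, and it is hardest for uncountable $\theta$. In that case every countable union of entries of the matrix is contained in one entry. By the Milner--Rado paradox \cite{mr}, however, a countable union of sets of order type less than $\kappa^\omega$ can be an arbitrary ordinal below $\kappa^+$. We control such unions by requiring that certain suprema be attained, and by having conditions fix these suprema in advance.

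Our posets combine Hechler's forcing for adding chains \cite{hechler} with Todorcevic's method of models as side conditions \cite{todpfa}, which Koszmider \cite{kosz} adapted to add long chains of uncountable functions. Clubs are added by forbidding intervals, as in Baumgartner \cite{baum}, Friedman \cite{friedman}, and Mitchell \cite{mitchell}. The use of a square sequence to control intersections of models also comes from \cite{mitchell}.

In Section \ref{walksect}, we use walks on ordinals to give a criterion for the existence of the desired matrices. In Section \ref{mainsect}, we force this criterion at $\theta^{++}$, and in Section \ref{omega3sect}, at $\omega_3$. Section \ref{goodsect} contains consequences for good points and club-increasing sequences.

For a set of ordinals $A$, we write $A'$ for the set of $\alpha\in A$ with $\sup(A\cap\alpha)=\alpha>0$, and $\pi_A(\alpha)$ for $\min(A\setminus\alpha)$ when this exists. Arithmetic in order type estimates is ordinal arithmetic. Throughout, $\chi$ is a sufficiently large regular cardinal, and elementary submodels of $H(\chi)$ are assumed to contain the posets and other objects that have been fixed.

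\section{Covering matrices and walks}\label{walksect}

\begin{definition}
Let $\theta<\lambda$ be infinite regular cardinals. A \emph{$\theta$-covering matrix for $\lambda$} is an array $\mathcal{D}=\langle D(i,\beta)\mid i<\theta,\ \beta<\lambda\rangle$ such that each $\langle D(i,\beta)\mid i<\theta\rangle$ is $\subseteq$-increasing with union $\beta$ and, whenever $\alpha<\beta$, each $D(i,\alpha)$ is contained in some $D(j,\beta)$. It is
\begin{enumerate}
\item \emph{transitive} if $\alpha\in D(i,\beta)$ implies $D(i,\alpha)\subseteq D(i,\beta)$;
\item \emph{uniform} if, for each limit $\beta$, some $D(i,\beta)$ contains a club in $\beta$;
\item \emph{normal} if the order types of its entries are bounded below $\lambda$.
\end{enumerate}
\end{definition}

Fix infinite regular cardinals $\theta<\kappa$, let $\lambda=\kappa^+$, and let $\vec{C}=\langle C_\beta\mid\beta<\lambda\rangle$ be a $\square_\kappa$-sequence. Thus, for limit $\beta$, $C_\beta$ is a club in $\beta$ of order type at most $\kappa$, and $C_\alpha=C_\beta\cap\alpha$ for $\alpha\in C'_\beta$. We set $C_0=\emptyset$ and $C_{\beta+1}=\{\beta\}$, and we let $c_\beta$ be the increasing enumeration of $C_\beta$.

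The \emph{walk} from $\beta$ to $\xi\leq\beta$ is the finite sequence given by $\beta_0=\beta$ and $\beta_{n+1}=\min(C_{\beta_n}\setminus\xi)$, ending at $\xi$ (see \cite{walks}). For $\eta\leq\beta$, let $J(\eta,\beta)$ be the set of $\xi<\eta$ such that $\eta$ lies on the walk from $\beta$ to $\xi$. For $\eta>\beta$, let $J(\eta,\beta)=\emptyset$.

If $\xi<\eta\leq\beta$, then $\xi\in J(\eta,\beta)$ if and only if $C_\gamma\cap[\xi,\eta)=\emptyset$ for all $\gamma>\eta$ on the walk from $\beta$ to $\eta$. In that case the walk to $\xi$ extends the walk to $\eta$. It follows that $J(\beta,\beta)=\beta$, that $J(\eta,\beta)$ is a final segment of $\eta$, and that $J(\eta,\beta)$ is the disjoint union of the intervals $J(\xi,\beta)\cup\{\xi\}$ for $\xi\in C_\eta\cap J(\eta,\beta)$.

For $\alpha<\beta$, let $F(\alpha,\beta)$ be the set of $\eta$ such that $J(\eta,\beta)\setminus J(\eta,\alpha)$ contains some $\xi\leq\alpha$. This is a variant of Todorcevic's full lower trace.

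\begin{lemma}\label{finitelemma}
$F(\alpha,\beta)$ is finite. If $\alpha\in C'_\beta$, then $F(\alpha,\beta)=\{\beta\}$.
\end{lemma}

\begin{proof}
The second statement is immediate from coherence. For the first, note that the elements of $F(\alpha,\beta)$ above $\alpha$ lie on the walk from $\beta$ to $\alpha$. It therefore suffices to show that $F(\alpha,\beta)$ is bounded below each limit $\nu\leq\alpha$.

On the walk to $\nu$ from either $\alpha$ or $\beta$, the first $\gamma$ for which $C_\gamma\cap\nu$ is unbounded in $\nu$ satisfies $C_\gamma\cap\nu=C_\nu$. Hence there is $\nu_0\in C_\nu$ such that, for $\xi\in[\nu_0,\nu)$, the walks to $\xi$ from $\alpha$, $\beta$, and $\nu$ have the same points below $\nu$. If $\eta\in(\nu_0,\nu)$, then neither $J(\eta,\alpha)$ nor $J(\eta,\beta)$ contains $\nu_0$, so these sets are equal.
\end{proof}

\begin{definition}
A \emph{prelayer} on $a\subseteq\lambda$ consists of a set $B\subseteq a$, a relation $R$ on $B$, a relation $X$ on $a$, and a function $g:a\to\theta$ such that:
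\begin{enumerate}
\item[(L1)] $\alpha\mathrel{X}\alpha$ for all $\alpha\in B$, and $\xi\mathrel{X}\alpha$ implies $\xi\leq\alpha$ and $\alpha\in B$;
\item[(L2)] if $\xi\mathrel{X}\alpha$ and $\xi\in J(\eta,\alpha)$, then $\eta\mathrel{X}\alpha$ and $g(\xi)<g(\eta)$;
\item[(L3)] if $\alpha\mathrel{R}\beta$, then $\alpha<\beta$, $g(\alpha)<g(\beta)$, and $\eta\mathrel{X}\beta$ for all $\eta\in F(\alpha,\beta)$.
\end{enumerate}
Let $\preceq$ be the reflexive, transitive closure of $R$ on $B$, and let $\prec$ be its strict part. A prelayer is a \emph{layer} if, in addition:
\begin{enumerate}
\item[(L4)] for all $\eta$ and $\beta$, the set $\{g(\alpha)\mid\eta\mathrel{X}\alpha\preceq\beta\}$ is empty or has a maximum.
\end{enumerate}
\end{definition}

\begin{lemma}\label{otplemma}
Given a layer on $\lambda$ and $\beta\in B$, the set $W(\beta)=\bigcup_{\alpha\preceq\beta}(C_\alpha\cup\{\alpha\})$ has order type less than $\kappa^{\theta\cdot\theta}$.
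\end{lemma}

\begin{proof}
Let $Y$ be the set of $\eta$ for which the set in (L4) is non-empty. For $\eta\in Y$, let $m(\eta)$ be its maximum and let $r(\eta)=\theta\cdot m(\eta)+g(\eta)<\theta\cdot\theta$.

Suppose $\xi\leq\alpha\preceq\beta$ and $\xi\in J(\eta,\beta)\setminus J(\eta,\alpha)$. An $R$-path from $\alpha$ to $\beta$ then has a step $\gamma_0\mathrel{R}\gamma_1$ with $\xi\in J(\eta,\gamma_1)\setminus J(\eta,\gamma_0)$. By (L3), $\eta\mathrel{X}\gamma_1$, so $\eta\in Y$ and $m(\eta)>g(\alpha)$. This observation has two consequences.

First, if $\xi\in Y\cap J(\eta,\beta)$, then $\eta\in Y$ and $r(\xi)<r(\eta)$. Indeed, take $\alpha$ realizing $m(\xi)$, and use (L2) if $\xi\in J(\eta,\alpha)$ and the observation otherwise. Second, if $\xi\in W(\beta)\cap J(\eta,\beta)$, then $\eta\in Y$. Indeed, take $\alpha\preceq\beta$ with $\xi\in C_\alpha\cup\{\alpha\}$. If $\xi\in J(\eta,\alpha)$, then $\eta=\alpha$, and otherwise the observation applies.

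We now prove that $\otp(W(\beta)\cap J(\eta,\beta))\leq\kappa^{r(\eta)+1}$ by induction on $\eta\in Y$. For $\xi\in C_\eta\cap J(\eta,\beta)$, the set $W(\beta)\cap J(\xi,\beta)$ is empty unless $\xi\in Y$, in which case it has order type at most $\kappa^{r(\xi)+1}\leq\kappa^{r(\eta)}$. Summing over $\xi$ gives the bound $(\kappa^{r(\eta)}+1)\cdot\kappa=\kappa^{r(\eta)+1}$. The case $\eta=\beta$ proves the lemma.
\end{proof}

\begin{lemma}\label{criterion}
Let $\langle(B_j,R_j,X_j,g_j)\mid j<\theta\rangle$ be layers on $\lambda$ such that, for all $\alpha<\beta<\lambda$, we have $\alpha\mathrel{R_j}\beta$ for all sufficiently large $j$. Call $\beta$ \emph{smooth} if there is a club $K_\beta\subseteq C_\beta$ such that $\alpha\mathrel{R_j}\beta$ whenever $\alpha\in K_\beta$ and $\alpha,\beta\in B_j$. Assume one of the following:
\begin{enumerate}
\item every $\beta$ of cofinality at least $\theta$ is smooth;
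\item $\theta=\omega$, $B_j=\lambda$ for all $j$, and every $\beta$ of uncountable cofinality is smooth.
\end{enumerate}
Then there is a transitive, uniform, normal $\theta$-covering matrix for $\lambda$.
\end{lemma}

\begin{proof}
In each case we define transitive relations ${<_j}\subseteq{<}$ on $\lambda$ such that each pair $\alpha<\beta$ lies in $<_j$ for all large $j$. Then $D(i,\beta)=\{\alpha\mid\alpha<_j\beta\text{ for all }j\geq i\}$ defines a transitive covering matrix. Normality will follow directly from Lemma \ref{otplemma}.

For (1), let $\xi<_j\beta$ if $\beta\in B_j$ and either $\xi\prec_j\beta$ or $\xi\in W_j(\beta)\setminus B_j$. This is transitive, since points outside $B_j$ have no predecessors. If $\beta$ is smooth, then $K_\beta\subseteq D(i,\beta)$ for large $i$. Uniformity at cofinalities below $\theta$ is automatic.

For (2), given $l,m<\omega$, let $\omega\xi+l<_j\omega\beta+m$ if $m\leq j$ and one of the following holds: $\xi\prec_j\beta$; $\xi=\beta$ and $l<m$; $\xi\in W_j(\beta)\cap\beta$ and $l>j$. This is transitive, since the points in the last alternative have no predecessors. If $\cf(\beta)>\omega$, then $D(0,\omega\beta)$ contains the club $\{\omega\alpha\mid\alpha\in K_\beta\}$. For any other $\beta>0$, we have $\cf(\omega\beta)=\omega$. If $\xi\in C_\beta$ and $l$ is so large that $\xi\prec_j\beta$ for all $j\geq l$, then $\omega\xi+l\in D(0,\omega\beta)$. So $D(0,\omega\beta)$ is cofinal in $\omega\beta$ and hence contains a club.
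\end{proof}

\section{Forcing a normal matrix for $\theta^{++}$}\label{mainsect}

In this section, $\theta^{<\theta}=\theta$, $\kappa=\theta^+=2^\theta$, $\lambda=\kappa^+$, and $\vec{C}$ is a $\square_\kappa$-sequence. Let $\mathfrak{A}=(H(\lambda),\in,\lhd,\vec{C})$, where $\lhd$ is a well-order. For $\beta<\lambda$ of cofinality $\theta$, fix a club $K_\beta\subseteq C_\beta$ of order type $\theta$.

\begin{definition}
A \emph{model} is a set $N=\mathfrak{B}\cap\lambda$, where $\mathfrak{B}\prec\mathfrak{A}$ has size $\theta$ and is closed under sequences of length less than $\theta$, such that $\otp(C_{\sup(N)})$ equals $\delta_N:=N\cap\kappa$. An elementary submodel $N^*$ of $H(\chi)$ is \emph{suitable} if it has size $\theta$, it is closed under sequences of length less than $\theta$, and $N^*\cap\lambda$ is a model.
\end{definition}

Every element of $H(\chi)$ lies in a suitable $N^*$. To see this, build a continuous $\in$-chain $\langle N^*_\xi\mid\xi<\kappa\rangle$ of submodels of size $\theta$ with the required closure at successor steps, and let $\gamma$ be the supremum of the ordinals $\sup(N^*_\xi\cap\lambda)$. For club-many $\xi$, we have $N^*_\xi\cap\kappa=\xi$ and $\sup(N^*_\xi\cap\lambda)=c_\gamma(\xi)$. Any such $\xi$ of cofinality $\theta$ works.

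\begin{lemma}\label{modellemma}
Let $M$ and $N$ be models.
\begin{enumerate}
\item If $\beta\in N$ has cofinality $\kappa$, then $\sup(N\cap\beta)=c_\beta(\delta_N)$.
\item If $z\in\lambda\setminus N$ and $\nu=\sup(N\cap z)$, then $\otp(C_\nu)=\delta_N$ and $\cf(\nu)=\theta$.
\item If $M$ is unbounded in such a $\nu$, then $\delta_N\leq\delta_M$ and $M\cap N$ is an initial segment of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from elementarity. In (2), either $\nu=\sup(N)$, or $\pi_N(z)$ has cofinality $\kappa$ and we use (1) and coherence. In (3), if $\nu\in M$, then $\delta_N=\otp(C_\nu)\in M$. Otherwise $\delta_N=\delta_M$, by (2) applied to $M$. Finally, for $0<\beta\in M\cap N$, a definable surjection from $\kappa$ onto $\beta$ shows that $N\cap\beta\subseteq M$.
\end{proof}

We now define a poset $\bb{P}$. Its conditions are tuples $p=(a,k,\langle X_j,g_j\mid j<k\rangle,\M,E)$ satisfying six requirements. The first two are as follows.
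\begin{enumerate}
\item[(P1)] $a\in[\lambda]^{<\theta}$ is closed (it contains the supremum of each of its non-empty subsets), $k<\theta$, and $\M$ is a set of fewer than $\theta$ models. $E$ is a set of fewer than $\theta$ triples $(\gamma,\alpha,\beta)$ with $\gamma<\alpha<\beta$, $\alpha,\beta\in a$, and $\cf(\beta)=\kappa$.
\item[(P2)] For $j<k$, $(B_j,R_j,X_j,g_j)$ is a prelayer on $a$, where $B_j=\{\alpha\mid\alpha\mathrel{X_j}\alpha\}$ and $R_j$ is the restriction of $X_j$ to pairs of distinct elements of $B_j$.
\end{enumerate}
A pair $\alpha<\beta$ from $a$ is \emph{linked} if $\alpha\mathrel{R_j}\beta$ for all $j<k$ with $\alpha,\beta\in B_j$. A \emph{segment} of a set $M$ is a set $M\cap(\gamma+1)$ with $\gamma<\lambda$. A \emph{test} for $p$ is a tuple
\[
t=(j,\eta,S_1,\ldots,S_n,\beta),
\]
where $j<k$, $\eta,\beta\in a$, $n<\omega$, each $S_m$ is a segment of a specified $M_m\in\M\cup\{\lambda\}$, and, if $n>0$, then $\eta\notin M_1$. A \emph{witness} for $t$ is a sequence $(\alpha,\tau_1,\ldots,\tau_n)$ with $\tau_m\in S_m$ for all $m$ and
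\[
\eta\mathrel{X_j}\alpha\preceq_j\tau_1\preceq_j\cdots\preceq_j\tau_n\preceq_j\beta.
\]
Its \emph{value} is $g_j(\alpha)$, and $V^p(t)$ is the set of values of witnesses. The remaining requirements are as follows.
\begin{enumerate}
\item[(P3)] For every test $t$, $V^p(t)$ is empty or has a maximum.
\item[(P4)] If $\alpha,\beta\in a$, $\cf(\beta)=\theta$, and $\alpha\in K_\beta$, then $\alpha<\beta$ is linked.
\item[(P5)] If $\alpha,\beta\in a$, $\cf(\beta)=\kappa$, $\alpha\in C'_\beta$, and $\alpha<\beta$ is not linked, then $(\gamma,\alpha,\beta)\in E$ for some $\gamma$.
\item[(P6)] If $(\gamma,\alpha,\beta)\in E$ and $\beta\in M\in\M$, then $\sup(M\cap\beta)\notin(\gamma,\alpha]$.
\end{enumerate}
We set $q\leq p$ if $a^q\supseteq a^p$, $k^q\geq k^p$, $\M^q\supseteq\M^p$, $E^q\supseteq E^p$, and:
\begin{itemize}
\item for $j<k^p$, $X^p_j$ and $g^p_j$ are the restrictions of $X^q_j$ and $g^q_j$ to $a^p$;
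\item for $k^p\leq j<k^q$ and $\alpha\leq\beta$ in $a^p$, we have $\alpha\mathrel{X^q_j}\beta$;
\item $V^q(t)=V^p(t)$ for every test $t$ for $p$.
\end{itemize}
Note that passing to an extension does not affect whether a pair is linked.

\begin{remark}
Only tests with $n=0$ are needed for (L4). The longer tests are needed because each amalgamation can introduce further segments.
\end{remark}

\begin{lemma}\label{densitylemma}
$\bb{P}$ is $\theta$-closed. Moreover, let $p\in\bb{P}$.
\begin{enumerate}
\item For all $\alpha<\lambda$ and $j<\theta$, there is $q\leq p$ with $\alpha\in a^q$ and $j<k^q$.
\item If $N\supseteq a^p$ is a model, then adding $N$ to $\M^p$ yields an extension of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ordinals can be added to $a$, subject to (P1), by giving them arbitrary $g_j$-values and putting them in no pair of any $X_j$. They are linked to everything and affect no witness.

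Given a decreasing sequence of length less than $\theta$, take its union and close $a$ in this way. Any witness in the union, together with the finite paths it uses, appears at some stage. So a test with a witness has the same set of values as it had at the first stage at which it was a test. The result is thus a lower bound.

For (1), it remains to add one more level, with index $k=k^p$. Let $a=a^p$. Choose $b\in[\lambda]^{<\theta}$ containing $a$ and, for all $\alpha<\beta$ in $a$, the walks from $\beta$ to the elements of $\{\alpha\}\cup F(\alpha,\beta)$. If $\theta>\omega$, arrange that $b$ contains all walks from points of $a$ to points of $b$. Let $a^q$ be the closure of $b$, let $g_k(\xi)=\otp(a^q\cap\xi)$, and let $\xi\mathrel{X_k}\beta$ if $\xi\leq\beta$, $\beta\in a$, and the walk from $\beta$ to $\xi$ is contained in $b$. This gives a prelayer in which $B_k=a$ and $\preceq_k$ is the usual order.

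If $\theta=\omega$, then (P3) is trivial. If $\theta>\omega$, then $\eta\mathrel{X_k}\alpha$ holds exactly when $\eta\in b$ and $\eta\leq\alpha\in a$. Each set $a\cap S_m$ is closed, so we obtain a witness of maximal value by choosing $\tau_n,\ldots,\tau_1,\alpha$ in turn as large as possible.

For (2), (P6) is clear. In a test, $N$ cannot be $M_1$, and in any other position it can be replaced by $\lambda$ without changing the witnesses.
\end{proof}

\begin{lemma}\label{properlemma}
Suppose $N^*$ is suitable, $N=N^*\cap\lambda$, $D\in N^*$ is a subset of $\bb{P}$, $q\in D$, and $N\in\M^q$. Then $q$ is compatible with a member of $D\cap N^*$.
\end{lemma}

\begin{proof}
Write $q=(a,k,\langle X_j,g_j\mid j<k\rangle,\M,E)$. Let $Z\in[\lambda]^{<\theta}$ be a closed set containing $a$, the ordinals occurring in $E$, and $\sup(M\cap\alpha)$ and $\pi_M(\alpha)$ for $M\in\M$ and $\alpha\in a$. For $z\in Z\setminus N$, let $z^-=\sup(N\cap z)$ and $z^+=\pi_{N\cup\{\lambda\}}(z)$. Since $\cf(z^-)=\theta$, we can choose $b_z\in N\cap z$ such that $(b_z,z^-)$ is disjoint from $Z$ and from every $M\in\M$ that is bounded below $z^-$.

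A \emph{copy} of $q$ consists of a condition $\bar{q}\in D$, an order-preserving $\varphi:Z\to\lambda$, and a map $M\mapsto\bar{M}$ from $\M$ onto $\bar{\M}=\M^{\bar q}$ such that:
\begin{itemize}
\item $\varphi$ fixes $Z\cap N$ pointwise, and $\varphi(z)<z^+$ for $z\in Z\setminus N$;
\item $k^{\bar q}=k$, and $\varphi$ carries $a$, $E$, and each $X_j$ and $g_j$ to the corresponding parts of $\bar{q}$;
\item for $M\in\M$, $z\in Z$, and $\alpha\in a$, we have $z\in M\Leftrightarrow\varphi(z)\in\bar{M}$ and $\varphi(\sup(M\cap\alpha))=\sup(\bar{M}\cap\varphi(\alpha))$.
\end{itemize}
Once $Z$ is indexed by its order type, the notion of a copy is definable from parameters in $N^*$. For any choice in $N^*$ of lower bounds below the ordinals $z^+$, $q$ itself is a copy that exceeds these bounds. By elementarity, there are copies exceeding arbitrary such bounds. As $\cf(z^+)>\theta$, $N^*$ contains a sequence of copies of length $\theta\cdot\theta$ along which, for each $z\in Z\setminus N$, the images of $z$ are strictly increasing and above $b_z$.

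Fix such a $z$ and $\beta\in a$ of cofinality $\theta$. The indices at which the image of $z$ lies in $K_\beta$ form a set of order type at most $\theta$, which is unbounded in at most one block of $\theta\cdot\theta$. Fewer than $\theta$ such sets do not cover $\theta\cdot\theta$. We may therefore fix a copy $\bar{q}\in N^*$ such that, for all such $z$ and $\beta$,
\[
\varphi(z)\in(b_z,z^-)\setminus K_\beta.
\]
Call the ordinals $\varphi(z)$ for $z\in Z\setminus N$ \emph{new}. They lie in $N\setminus Z$. Let $\bar{a}=\varphi[a]$, and call $a\cap\bar{a}=a\cap N$ the \emph{root}. Every member of $\bar{\M}$ is a subset of $N$. By Lemma \ref{modellemma}(3):
\begin{itemize}
\item[$(*)$] if $M\in\M$ contains a new ordinal, then $\delta_N\leq\delta_M$ and $M\cap N$ is an initial segment of $N$.
\end{itemize}

Let $r$ be the componentwise union of $q$ and $\bar{q}$. It satisfies (P1) and (P2). It satisfies (P4) by the choice of $\bar{q}$ and because $K_\beta\subseteq N$ for $\beta\in\bar{a}$ of cofinality $\theta$.

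\begin{claim}\label{tripleclaim}
$r$ satisfies \textup{(P6)}, and triples can be added to $r$ so that \textup{(P5)} holds as well.
\end{claim}

\begin{proof}
Let $(\gamma,\alpha,\beta)\in E$ and $M\in\M$. Suppose first that $\beta\in\bar{M}$. Then $\beta\in M\cap N$ and $\sup(\bar{M}\cap\beta)=\varphi(z)$, where $z=\sup(M\cap\beta)$. If $\delta_M<\delta_N$, then $z\in N$, so $\varphi(z)=z\notin(\gamma,\alpha]$. Otherwise, $z\notin N$ and $z^-=\sup(N\cap\beta)$. Then $\varphi(z)\in(\gamma,\alpha]$ would imply $z^-\in(\gamma,\alpha]$, contradicting (P6) for $q$ and $N$.

Suppose next that $\varphi(\beta)\in M$. If $\delta_N\leq\delta_M$, then $\sup(M\cap\varphi(\beta))\geq\sup(N\cap\varphi(\beta))>\varphi(\alpha)$. Otherwise, $\varphi(\beta)=\beta$ by $(*)$, and $\varphi$ fixes $\sup(M\cap\beta)$, which therefore is not in $(\varphi(\gamma),\varphi(\alpha)]$. This proves (P6).

For (P5), consider $\alpha<\beta$ such that one is new and the other is in $a\setminus N$. It suffices to show that $\alpha$ is not in the closure of $\{\sup(M\cap\beta)\mid\beta\in M\in\M\cup\bar{\M}\}$. If $\beta\notin N$, then this closure is contained in $Z$, while $\alpha$ is new. If $\beta$ is new, then the suprema coming from $\bar{\M}$ have their closure in $N$. Those coming from $\M$ lie above $\alpha$, since otherwise $\beta=\pi_M(\alpha)\in Z$.
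\end{proof}

The next claim completes the proof that $r$, with these triples added, is a common extension of $q$ and $\bar{q}$.

\begin{claim}
Tests for $q$ and tests for $\bar{q}$ have the same values in $r$ as before, and $r$ satisfies \textup{(P3)}.
\end{claim}

\begin{proof}
Let $f:a\cup\bar{a}\to a$ be the identity on $a$ and $\varphi^{-1}$ on $\bar{a}$. Both $f$ and $\varphi\circ f$ preserve $X_j$ and $g_j$. Since each pair in $X^r_j$ lies within $a$ or within $\bar{a}$, we also have:
\begin{itemize}
\item[$(**)$] if $\sigma\preceq_j\tau$ in $r$, with one of $\sigma,\tau$ in $a$ and the other in $\bar{a}$, then $\sigma\preceq_j\mu\preceq_j\tau$ for some $\mu$ in the root.
\end{itemize}
Let $t=(j,\eta,S_1,\ldots,S_n,\beta)$ be a test for $r$.

Suppose $t$ is a test for $\bar{q}$. The map $\varphi\circ f$ fixes all points of its domain that lie in $N$ and moves no point upward. So it sends a witness in $r$ to a witness in $\bar{q}$ with the same value.

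Suppose $t$ is a test for $q$, and consider a witness in $r$. If some $\tau_m$ is new, take the least such $m$. The preceding term of the witness lies in $a$. This is clear if $m>1$. If $m=1$, then $\eta\leq\tau_1$ and $\eta\notin M_1$, so $\eta\notin N$ by $(*)$, and hence $\alpha\in a$. By $(**)$, there is a point of the root $\preceq_j$-between the preceding term and $\tau_m$. It lies in $S_m$, by $(*)$ or because $M_m=\lambda$, so it can replace $\tau_m$. After finitely many such replacements all $\tau_m$ lie in $a$, and applying $f$ gives a witness in $q$ with the same value.

Finally, let $t$ be arbitrary. We show that $V^r(t)$ is a finite union of sets of the form $V^q(t')$. Let $a_0=a$ and $a_1=\bar{a}$. Write $S_m\cap(a\cup\bar{a})=S^0_m\cup S^1_m$, with $S^e_m\subseteq a_e$, as follows.
\begin{itemize}
\item If $M_m=\bar{M}$ for some $M\in\M$, let $S^0_m=\emptyset$ and $S^1_m=S_m\cap\bar{a}$.
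\item Otherwise, let $S^0_m=S_m\cap a$. Let $S^1_m=S_m\cap\bar{a}$ if this set contains a new ordinal, and $S^1_m=\emptyset$ if not. By $(*)$, $S^1_m$ is an initial segment of $\bar{a}$.
\end{itemize}
Each non-empty $S^e_m$ has a maximum, so $f[S^e_m]=T^e_m\cap a$ for a segment $T^e_m$. In the first case $T^1_m$ is a segment of $M$. In the second, $T^0_m$ is a segment of $M_m$ and $T^1_m$ is a segment of $\lambda$.

Fix $e_1,\ldots,e_n<2$ for which there are witnesses with $\tau_m\in S^{e_m}_m$ for all $m$. Choose $e_{n+1}$ and then $e_0$ so that $\beta\in a_{e_{n+1}}$ and $\eta\in a_{e_0}$, with $e_0=e_1$ if $\eta$ is in the root. Number the terms of
\[
f(\eta),\ T^{e_1}_1,\ \ldots,\ T^{e_n}_n,\ f(\beta)
\]
from $0$ to $n+1$, and insert $N$ between terms $m$ and $m+1$ whenever $e_m\neq e_{m+1}$. Let $t'$ consist of $j$ followed by the resulting sequence.

Then $t'$ is a test for $q$. If $e_0\neq e_1$, its first segment is $N$, and $f(\eta)\notin N$. Suppose $e_0=e_1$ and $n>0$. Then $S^{e_1}_1$ is not an initial segment of $a_{e_1}$, since it omits $\eta$ and contains some $\tau_1\geq\eta$. So $T^{e_1}_1$ is a segment of a member of $\M$, and this member omits $f(\eta)$ because $\eta\notin M_1$.

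Each witness under consideration yields a witness for $t'$ with the same value: insert points of the root using $(**)$, and apply $f$. Here we use that, if $e_0\neq e_1$, then $\eta$ is outside the root and so $\alpha\in a_{e_0}$. Conversely, cut a witness for $t'$ at the inserted terms, which lie in the root, and apply $\varphi$ to the pieces with $e_m=1$. This gives a witness for $t$ with the same value. Taking the union over all $e_1,\ldots,e_n$ and using (P3) for $q$ finishes the proof.
\end{proof}
This proves Lemma \ref{properlemma}.
\end{proof}

\begin{lemma}\label{cclemma}
$\bb{P}$ has the $\lambda$-c.c.
\end{lemma}

\begin{proof}
To each condition associate the closure $s$ of the union of $a$, the ordinals occurring in $E$, the members of $\M$, and the sets $K_\beta$ for $\beta\in a$ of cofinality $\theta$. Then $|s|\leq\theta$. By pressing down on points of cofinality $\kappa$ and using $\kappa^\theta=\kappa$, among any $\lambda$ conditions we find $p$ and $\bar{p}$ such that $s\cap\bar{s}<s\setminus\bar{s}<\bar{s}\setminus s$ and an order isomorphism from $s$ to $\bar{s}$ carries $p$ to $\bar{p}$. Let $r$ be their componentwise union.

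Corresponding models agree on $s\cap\bar{s}$, so (P6) holds. Let $\alpha\in a\setminus\bar{a}$ and $\beta\in\bar{a}\setminus a$. Then $\alpha$ is outside the closed set $\bar{s}$. This set includes $K_\beta$, if defined, and contains $\sup(M\cap\beta)$ whenever $\beta\in M\in\M^r$. So (P4) holds, and triples can be added to ensure (P5).

Every $X^r_j$-path ending in $a$ lies within $a$. Consider a test whose last term is in $a$ and which has a witness. Each segment of a model of $\bar{p}$ in this test can be replaced by a segment of the corresponding model of $p$ with the same trace on $a$. If the first segment is replaced, then $\eta\in a\cap\bar{a}$, so the replacing model also omits $\eta$. We thus get a test for $p$ with the same witnesses. The same holds with $p$ and $\bar{p}$ exchanged, so $r$ satisfies (P3) and extends both conditions.
\end{proof}

\begin{theorem}\label{mainthm}
Suppose $\theta$ is an infinite cardinal, $\theta^{<\theta}=\theta$, $2^\theta=\theta^+$, and $\square_{\theta^+}$ holds. Then a $\theta$-closed, cofinality-preserving forcing adds a transitive, uniform, normal $\theta$-covering matrix for $\theta^{++}$.
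\end{theorem}

\begin{proof}
If $N^*$ is suitable and $p\in\bb{P}\cap N^*$, then adding $N^*\cap\lambda$ to $p$ gives an $N^*$-generic condition, by Lemmas \ref{densitylemma} and \ref{properlemma}. Hence $\kappa$ remains regular. Together with $\theta$-closure and Lemma \ref{cclemma}, this shows that $\bb{P}$ preserves cofinalities.

Let $G$ be generic. Taking unions over $G$ gives prelayers $(B_j,R_j,X_j,g_j)$ on $\lambda$ for $j<\theta$. They are layers, because the values of a test with $n=0$ are the same in all members of $G$ for which it is a test. If $p\in G$ and $\alpha<\beta$ are in $a^p$, then $\alpha\mathrel{R_j}\beta$ for all $j\geq k^p$. Points of cofinality $\theta$ are smooth by (P4).

If $\cf(\beta)=\kappa$, let $K_\beta$ be the closure in $\beta$ of the set of all $\sup(M\cap\beta)$ with $\beta\in M\in\M^p$ and $p\in G$. By density, $K_\beta$ is club in $\beta$, and $K_\beta\subseteq C'_\beta$. By (P5) and (P6), every $\alpha\in K_\beta$ is linked to $\beta$ in every member of $G$ containing both. So $\beta$ is smooth, and Lemma \ref{criterion}(1) applies.
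\end{proof}

\begin{corollary}
If $\mathrm{ZFC}$ is consistent, then so is the existence of a normal $\omega_1$-covering matrix for $\omega_3$.
\end{corollary}

\section{Forcing a normal matrix for $\omega_3$}\label{omega3sect}

Now let $\theta=\omega$, $\kappa=\omega_2$, and $\lambda=\omega_3$. Requirement (L4) becomes automatic, but we must add clubs at two uncountable cofinalities. Let $\vec{C}$ be a $\square_{\omega_2}$-sequence, let $\vec{C}^0$ be a $\square_{\omega_1}$-sequence, and let $\mathfrak{A}=(H(\omega_3),\in,\lhd,\vec{C},\vec{C}^0)$.

We use Todorcevic's function $\rho$, defined by $\rho(\alpha,\alpha)=0$ and, for $\alpha<\beta$,
\[
\rho(\alpha,\beta)=\sup\big(\{\otp(C_\beta\cap\alpha),\ \rho(\alpha,\min(C_\beta\setminus\alpha))\}\cup\{\rho(\xi,\alpha)\mid\xi\in C_\beta\cap\alpha\}\big).
\]
By \cite[\S 9.1]{walks}, $\rho$ takes values in $\omega_2$, the sets $A(\beta,\zeta)=\{\xi<\beta\mid\rho(\xi,\beta)\leq\zeta\}$ have size at most $\omega_1$ for $\zeta<\omega_2$, and, for $\alpha\leq\beta\leq\gamma$,
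\[
\rho(\alpha,\gamma)\leq\max(\rho(\alpha,\beta),\rho(\beta,\gamma)),\qquad\rho(\alpha,\beta)\leq\max(\rho(\alpha,\gamma),\rho(\beta,\gamma)).
\]
By coherence, $\rho(\xi,\alpha)=\rho(\xi,\beta)$ whenever $\xi<\alpha\in C'_\beta$. We also need the following.
\begin{itemize}
\item[$(\dagger)$] If $\nu\leq\gamma$ and $\nu$ is a limit, then there is $d(\nu,\gamma)<\omega_2$ such that $\rho(\xi,\gamma)=\max(d(\nu,\gamma),\rho(\xi,\nu))$ for all sufficiently large $\xi<\nu$.
\end{itemize}
This is proved by induction on $\gamma$. It is clear if $\nu\in C'_\gamma\cup\{\gamma\}$. Otherwise, let $\gamma_1=\min(C_\gamma\setminus\nu)$. For $\xi\in(\sup(C_\gamma\cap\nu),\nu)$, the definition and the first inequality give $\rho(\xi,\gamma)=\max(\rho(\gamma_1,\gamma),\rho(\xi,\gamma_1))$.

Let $\Gamma_\beta$ be the club of limit $\zeta<\omega_2$ such that $\otp(A(\beta,\eta))<\zeta$ for all $\eta<\zeta$.

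\begin{definition}
For $Y=\mathfrak{B}\cap\omega_3$, where $\mathfrak{B}\prec\mathfrak{A}$ has size at most $\omega_2$, let $\delta_Y=Y\cap\omega_1$ and $h_Y=\sup(Y\cap\omega_2)$. In this section, $Y$ is a \emph{model} if $C_{\sup(Y)}$ has order type $h_Y$ and has cofinally many limit points in $Y$, and $Y$ is of one of the following kinds:
\begin{enumerate}
\item \emph{small}: $Y$ is countable, and $C^0_{h_Y}$ has order type $\delta_Y$ and has cofinally many limit points in $Y$;
\item \emph{large}: $Y\cap\omega_2=h_Y$ has cofinality $\omega_1$;
\item \emph{transitive}: $Y$ is an ordinal of cofinality $\omega_2$.
\end{enumerate}
Let $r_Y(x)=\rho(x,\pi_Y(x))$ for $x<\sup(Y)$, and let $r_Y(x)=\omega_2$ otherwise.
\end{definition}

For each kind, every element of $H(\chi)$ lies in some $N^*\prec H(\chi)$ for which $N^*\cap\omega_3$ is a model of that kind. Start with a submodel of size $\omega_2$ whose trace is a transitive model $\gamma$. Along a continuous filtration by submodels of size $\omega_1$, for club-many $\zeta$ the $\zeta$th trace meets $\omega_2$ in $\zeta$ and has $c_\gamma[\zeta]$ as a cofinal subset. Taking $\cf(\zeta)=\omega_1$ gives a large model. Club-many members of a continuous filtration of this submodel by countable submodels then give small models.

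\begin{lemma}\label{models2}
Let $N$ and $Y$ be models.
\begin{enumerate}
\item If $Y$ is unbounded in $\nu$, then $Y$ is unbounded in $\otp(C_\nu)$ and is closed under $c_\nu$ and $\rho(\cdot,\nu)$.
\item If $z\notin N$ and $\nu=\sup(N\cap z)$, let $u=\otp(C_\nu)$. If $N$ is small, then $\otp(C^0_u)=\delta_N$. Otherwise, $u=h_N$.
\item If $Y$ is small and unbounded in such a $\nu$, then $N$ is small, $\delta_N\leq\delta_Y$, and $C'_\nu\cap N\cap Y$ is unbounded in $\nu$. If also $\nu\leq\omega_2$, then $N\cap\nu\subseteq Y$.
\item If $x\leq\gamma\in Y$, then $\rho(x,\gamma)=\max(\zeta,r_Y(x))$ for some $\zeta\in Y$.
\item If $r_Y(x)\leq\zeta<\omega_2$ and $\zeta,\otp(A(x,\zeta))\in Y$, then $x\in Y$.
\item If $\beta\notin Y$, $\zeta$ is a limit, and $c_\beta(\zeta)\in Y$, then $r_Y(\beta)\geq\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear if $\nu\in Y$. Otherwise, $C'_\nu\cap Y$ is unbounded in $\nu$, either by definition or because $\nu\in C'_{\pi_Y(\nu)}$, and we use coherence. The analogue for $\vec{C}^0$ and small models holds for the same reason. (2) follows from coherence and the definitions, as in Lemma \ref{modellemma}.

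For (3), $N$ is small because $\cf(\nu)=\omega$. By (1) and its analogue, $Y$ is unbounded in $u$ and then in $\delta_N$. So $\delta_N\leq\delta_Y$ and $C^0_u\subseteq N\cap Y$. Whenever $\delta_N\leq\delta_Y$, each set of size at most $\omega_1$ that is definable from parameters in $N\cap Y$ has its trace on $N$ contained in $Y$. Hence $N\cap u\subseteq Y$ and $c_\nu[N\cap u]\subseteq N\cap Y$. The last statement follows in the same way.

(4) is clear if $x\in Y$, and otherwise follows from $(\dagger)$ applied in $Y$ to $\pi_Y(x)$ and $\gamma$. In (5), if $x\notin Y$, then $x$ is the element of $A(\pi_Y(x),\zeta)$ with index $\otp(A(x,\zeta))$, a contradiction. In (6), $\zeta\in Y$ by coherence, and $\rho(\xi,\beta)\geq\zeta$ for $\xi\in[c_\beta(\zeta),\beta)$. If $r_Y(\beta)<\zeta$, then $\beta$ would be the least $\xi\geq c_\beta(\zeta)$ with $\rho(\xi,\pi_Y(\beta))<\zeta$, and so would lie in $Y$.
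\end{proof}

A \emph{restraint} is a triple $(x,\eta,w)$ with $x<\omega_3$, $\cf(x)=\omega_2$, and $\eta<w\in\Gamma_x$. It \emph{respects} a large model $Y$ unless $x\in Y$ and $h_Y\in(\eta,w]$. It \emph{respects} a small model $Y$ if either $x,\eta,w\in Y$ or $Y$ is disjoint from $(\max(\eta,r_Y(x)),w]$.

The conditions of $\bb{Q}$ are tuples $(a,k,\langle f_\alpha\mid\alpha\in a\rangle,\M,E,E^*)$. Here $a\subseteq\omega_3$ is finite, $k<\omega$, $f_\alpha:k\to\omega$, $\M$ is a finite set of small and large models, $E$ is a finite set of triples $\gamma<\alpha<\beta$ with $\alpha,\beta\in a$ and $\cf(\beta)=\omega_1$, and $E^*$ is a finite set of restraints. A pair $(\alpha,\beta)$ from $a$ is \emph{inverted} if $\alpha\in C'_\beta$ and $f_\alpha(j)>f_\beta(j)$ for some $j<k$. We require the following.
\begin{enumerate}
\item[(Q1)] If $(\gamma,\alpha,\beta)\in E$, $Y\in\M$ is small, and $\beta\in Y$, then $\sup(Y\cap\beta)\notin(\gamma,\alpha]$.
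\item[(Q2)] If $(\alpha,\beta)$ is inverted and $\cf(\beta)=\omega_1$, then $(\gamma,\alpha,\beta)\in E$ for some $\gamma$.
\item[(Q3)] If $Y\in\M$ is small, $\beta\in Y$, $\cf(\beta)=\omega_1$, and $\sup(Y\cap\beta)\in a$, then $\beta\in a$.
\item[(Q4)] Every member of $E^*$ respects every member of $\M$.
\item[(Q5)] If $\cf(\beta)=\omega_2$, $\zeta\in\Gamma_\beta$, and $(c_\beta(\zeta),\beta)$ is inverted, then there is $(\beta,\eta,w)\in E^*$ with $\eta<\zeta\leq w$.
\end{enumerate}
We set $q\leq p$ if each component of $q$ extends that of $p$, and $f^q_\alpha(j)<f^q_\beta(j)$ for all $\alpha<\beta$ in $a^p$ and $k^p\leq j<k^q$.

We can always increase $k$, using values that are increasing on $a$, and we can add any small or large model containing all ordinals in $a$, $E$, and $E^*$. We can also add any $x$ to $a$. If $\cf(x)=\omega_2$, let $f_x$ dominate all the other functions. Otherwise, add $x$ and the finitely many further ordinals demanded by (Q3), each with the zero function. If this creates an inverted pair $(\alpha,\beta)$ with $\cf(\beta)=\omega_1$, then $\alpha$ was already in $a$ and $\beta$ was not. By (Q3) for the original condition, a suitable triple can be added to $E$.

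\begin{lemma}\label{amalgam2}
Suppose $N^*\prec H(\chi)$, $N=N^*\cap\omega_3$ is a model, $D\in N^*$ is a subset of $\bb{Q}$, and $q\in D$. If $N\in\M^q$ or $N$ is transitive, then $q$ is compatible with a member of $D\cap N^*$.
\end{lemma}

\begin{proof}
Write $q=(a,k,\vec{f},\M,E,E^*)$. Let $Z$ be a finite set containing $0$ and, for all ordinals $x,y$ occurring in $a$, $E$, or $E^*$ and all $Y\in\M\cup\{N\}$, whichever of the following are defined:
\begin{gather*}
x,\quad h_Y,\quad\sup(Y\cap x),\quad\pi_Y(x),\quad r_Y(x),\quad\otp(C_x),\\
\pi_N(\otp(C_x)),\quad c_y(\otp(C_x)),\quad d(x^-,\pi_Y(x^-)).
\end{gather*}
Here $z^-=\sup(N\cap z)$ for $z\notin N$. For each $\nu\in\{z^-\mid z\in Z\setminus N\}\cup\{h_N\}$, choose $b_\nu\in N\cap\nu$ such that $[b_\nu,\nu)$ is disjoint from $Z$ and from every member of $\M$ that is bounded below $\nu$. Take $b_\nu$ large enough that the formula in $(\dagger)$ holds above $b_\nu$ for each $\gamma=\pi_Y(\nu)$ with $Y\in\M$. If $\nu=\sup(N)$, arrange also that $\otp(C_\nu\cap b_\nu)>b_{h_N}$. Points of $(b_\nu,\nu)$ are said to be \emph{near} $\nu$. By Lemma \ref{models2}(3):
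\begin{itemize}
\item[$(\ddagger)$] if a small $Y\in\M$ has a point near $\nu$, then $\delta_N\leq\delta_Y$ and, if $\nu\leq h_N$, then $N\cap\nu\subseteq Y$.
\end{itemize}

By elementarity, there is a copy $\bar{q}\in D\cap N^*$ of $q$ as in Lemma \ref{properlemma}. It is given by an order-preserving map $z\mapsto\bar{z}$ from $Z$ into $N$ and a map $Y\mapsto\bar{Y}$ on models. We require that $\bar{z}=z$ for $z\in N$, that $\bar{z}$ is near $z^-$ otherwise, and that cofinalities, kinds of models, and the graphs of $\rho$, $(x,\zeta)\mapsto c_x(\zeta)$, and $x\mapsto\otp(C_x)$ are preserved. Call $\bar{z}$ \emph{new} if $z\notin N$. We show that the union of $q$ and $\bar{q}$ becomes a condition once $E$ and $E^*$ are enlarged.

Requirement (Q1) is verified exactly as (P6) was in Claim \ref{tripleclaim}. We use $(\ddagger)$ in place of $(*)$, and the fact that $\sup(Y\cap\beta)$ is the $\delta_Y$th point of a definable club in $\beta$.

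Next, suppose $\alpha=\sup(Y\cap\beta)$ is in $a\cup\bar{a}$, where $Y\in\M\cup\bar{\M}$ is small and $\beta\in Y$ has cofinality $\omega_1$. If $Y\in\bar{\M}$, then $\alpha\in N$, so $\alpha\in\bar{a}$. If $Y\in\M$, then $\alpha$ is not new. For otherwise $\delta_N\leq\delta_Y$ by $(\ddagger)$, whereas $\delta_Y$ is definable from $\alpha\in N$ by Lemma \ref{models2}(2). So $\alpha$ and $Y$ come from the same condition, which also contains $\beta$. This gives (Q3) and shows that triples can be added to ensure (Q2).

For (Q4) and (Q5), we associate an ordinal $v\in N$ to each $x$ occurring in $q$. If $x\in N$, let $v=0$. Otherwise, let $v=\rho(\bar{x},x^-)$. If $x<\sup(N)$, then $v=\overline{r_N(x)}$ by coherence. If $x\geq\sup(N)$, then $v$ is near $h_N$.

\begin{claim}\label{vclaim}
Let $Y\in\M$. If $Y$ is large and $\bar{x}\in Y$, then $v<h_Y$. If $Y$ is small and $r_Y(\bar{x})<\omega_2$, then one of the following holds:
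\begin{enumerate}
\item[(i)] $\bar{x}\in Y$ and $N\cap(v+1)\subseteq Y$;
\item[(ii)] $r_Y(\bar{x})=\max(\zeta_1,v)$ for some $\zeta_1\in Z$.
\end{enumerate}
\end{claim}

\begin{proof}
This is trivial if $x\in N$, so assume $x\notin N$. A large $Y$ containing $\bar{x}$ is unbounded in $x^-$, so $v\in Y$ by Lemma \ref{models2}(1). If $Y$ is small and bounded below $x^-$, then $(\dagger)$ gives (ii). If $Y$ is small and unbounded in $x^-$, then $\delta_N\leq\delta_Y$ and there is $\xi\in C'_{x^-}\cap N\cap Y$ above $\bar{x}$, so that $v=\rho(\bar{x},\xi)$. If $v\in Y$, then $Y$ includes $N\cap v$ and $N\cap A(\xi,v)$, which gives (i). If $v\notin Y$, then $v=r_Y(\bar{x})$ by Lemma \ref{models2}(4).
\end{proof}

Call a restraint $(x,\eta,w)$ \emph{hidden} if $N$ is disjoint from $(\max(\eta,r_N(x)),w]$. A hidden restraint respects every $Y\in\bar{\M}$. Indeed, if $Y$ is small, then $Y\subseteq N$, so $r_Y(x)\geq r_N(x)$ by Lemma \ref{models2}(4). If $Y$ is large and $x\in Y$, then $\pi_N(x)$ exists and is either $x$ or a limit of points of $Y$, so $r_N(x)<h_Y\in N$ by Lemma \ref{models2}(1).

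\begin{claim}
The union of $q$ and $\bar{q}$ satisfies \textup{(Q4)}.
\end{claim}

\begin{proof}
Let $(x,\eta,w)\in E^*$. If $x,\eta,w\in N$, then this restraint belongs to both conditions. Otherwise it is hidden. For small $N$ this is (Q4). For other $N$, either $x\notin N$ and $r_N(x)\geq h_N$, or $x\in N$ and (Q4) gives $\eta\geq h_N$. So it remains to show that $(\bar{x},\bar{\eta},\bar{w})$ respects each $Y\in\M$.

Let $\zeta_0=\max(\bar{\eta},v)$. If $v<\bar{w}$, then $\zeta_0$ and $\bar{w}$ are near a single $\nu\leq h_N$. This is clear if $x\geq\sup(N)$. Otherwise $r_N(x)<w$, and it holds because $N$ is disjoint from $[\max(\eta,r_N(x)),w]$.

Suppose $Y$ is large, $\bar{x}\in Y$, and $h_Y\in(\bar{\eta},\bar{w}]$. Then $v<h_Y$, so $h_Y$ is near $\nu$. This contradicts $h_Y\in Z$.

Suppose $Y$ is small and $\zeta\in Y\cap(\max(\bar{\eta},r_Y(\bar{x})),\bar{w}]$. In case (i) of Claim \ref{vclaim}, either $\bar{w}\leq v$, or $\max(\zeta,v)\in Y$ is near $\nu$ and $(\ddagger)$ applies. Either way, $\bar{x},\bar{\eta},\bar{w}\in Y$. In case (ii), $\zeta$ is near $\nu$, so $N\cap\nu\subseteq Y$. Since $\zeta_1\in Z\cap\nu$, we have $r_Y(\bar{x})\leq\zeta_0<\bar{w}$. Since $\bar{w}\in\Gamma_{\bar{x}}$, we have $\otp(A(\bar{x},\zeta_0))\in N\cap\bar{w}\subseteq Y$. So $\bar{x}\in Y$ by Lemma \ref{models2}(5).
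\end{proof}

We finish by arranging (Q5) for pairs that lie in neither condition.

\textbf{Case 1:} $\beta\in a\setminus N$, $\zeta\in\Gamma_\beta$, and $c_\beta(\zeta)=\bar{\alpha}$ is new.

Here $\zeta$ is the image of $\otp(C_\alpha)$. It is new, as otherwise $\bar{\alpha}=c_\beta(\otp(C_\alpha))\in Z$. So $\zeta$ is near some $\nu\leq h_N$. Add the restraint $(\beta,b_\nu,\zeta)$. It is hidden by Lemma \ref{models2}(6), and it respects the large $Y\in\M$ because $h_Y\in Z$. Suppose a small $Y\in\M$ meets $(\max(b_\nu,r_Y(\beta)),\zeta]$. Then $N\cap\nu\subseteq Y$, and $r_Y(\beta)<b_\nu$ because $r_Y(\beta)\in Z$. The set $A(\beta,b_\nu)=A(\bar{\alpha},b_\nu)$ has order type in $N\cap\zeta$, so $\beta\in Y$ by Lemma \ref{models2}(5).

\textbf{Case 2:} $\bar{\beta}$ is new, $\zeta\in\Gamma_{\bar{\beta}}$, and $c_{\bar{\beta}}(\zeta)=\alpha\in a\setminus N$.

Here $\zeta\notin N$. As $\alpha^*=\pi_N(\alpha)$ is in $Z$, it differs from $\bar{\beta}$. Hence $\zeta<h_N$, $N$ is small, $\zeta^*=\pi_N(\zeta)$ has cofinality $\omega_1$, and $\alpha^*=c_{\bar{\beta}}(\zeta^*)$. Since $\alpha^*,\zeta^*\in Z\cap N$, also $\alpha^*=c_\beta(\zeta^*)$. By Lemma \ref{models2}(6), the ordinal $v$ associated to $\beta$ is at least $\zeta^*$.

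Let $\mathcal{S}$ be the set of small $Y\in\M$ with $\bar{\beta},\zeta^*\in Y$. By Claim \ref{vclaim}, any restraint $(\bar{\beta},\eta,w)$ with $w<\zeta^*$ respects all members of $\M\setminus\mathcal{S}$. For $Y\in\mathcal{S}$, let $s_Y=\sup(Y\cap\zeta^*)$. The sets $Y\cap\zeta^*$ for $Y\in\mathcal{S}$ are nested according to $\delta_Y$, and $s_{Y_0}<s_{Y_1}$ implies $s_{Y_0}\in Y_1$. Note that $N\in\mathcal{S}$ and $s_N\leq\zeta$. By elementarity, $\pi_Y(\zeta)\in\Gamma_{\bar{\beta}}$ for every $Y\in\mathcal{S}$.

Suppose $\zeta=s_Y$ for some $Y\in\mathcal{S}$. Then $\alpha=\sup(Y\cap\alpha^*)$. By (Q1)--(Q3) for $q$, $\alpha^*\in a$ and $f_\alpha\leq f_{\alpha^*}$ pointwise. So $(\alpha^*,\bar{\beta})$ is inverted in $\bar{q}$, and $\bar{q}$ has a restraint $(\bar{\beta},\eta,w)$ with $\eta<\zeta^*\leq w$. As $\eta\in N$, we have $\eta<\zeta$, and nothing needs to be added.

Otherwise, let $\eta$ be the largest $s_Y$ below $\zeta$. If some $s_Y$ exceeds $\zeta$, let $w=\pi_Y(\zeta)$ for a $Y$ giving the least such value. If not, let $w=\zeta$. Every member of $\mathcal{S}$ either misses $(\eta,w]$ or contains $\eta$ and $w$, and $N$ misses $(\eta,w]$. So the restraint $(\bar{\beta},\eta,w)$ is hidden and respects all of $\M$, and we add it.
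\end{proof}

\begin{theorem}\label{omega3thm}
Suppose $\square_{\omega_1}$ and $\square_{\omega_2}$ hold. Then a cofinality-preserving forcing adds a transitive, uniform, normal $\omega$-covering matrix for $\omega_3$.
\end{theorem}

\begin{proof}
Applying Lemma \ref{amalgam2} to the three kinds of models shows that $\bb{Q}$ preserves $\omega_1$ and $\omega_2$ and has the $\omega_3$-c.c. A generic filter $G$ yields a sequence $\langle f_\alpha\mid\alpha<\omega_3\rangle$ in ${}^\omega\omega$ that is strictly increasing modulo finite.

If $\cf(\beta)=\omega_1$, let $K_\beta$ be the closure in $\beta$ of the set of $\sup(Y\cap\beta)$ for small $Y\ni\beta$ appearing in $G$. If $\cf(\beta)=\omega_2$, let $K_\beta$ be the closure in $\beta$ of the set of $c_\beta(h_Y)$ for large $Y\ni\beta$ appearing in $G$, and note that these $h_Y$ lie in $\Gamma_\beta$. In both cases, $K_\beta\subseteq C'_\beta$ is club in $\beta$. By (Q1) and (Q2), or by (Q4) and (Q5), we have $f_\alpha\leq f_\beta$ pointwise for all $\alpha\in K_\beta$.

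Let $g_j(\alpha)=3f_\alpha(j)+e$, where $e$ is $0$, $1$, or $2$ according as $\cf(\alpha)$ is at most $\omega$, is $\omega_1$, or is $\omega_2$. Let $B_j=\omega_3$, and let $\xi\mathrel{X_j}\alpha$ if $g_j$ strictly decreases along the walk from $\alpha$ to $\xi$. Let $R_j$ consist of all pairs satisfying the conclusion of (L3). These are layers, since the set in (L4) is bounded by $g_j(\beta)<\omega$.

On any finite set, $g_j$ is order-preserving for all large $j$. So Lemma \ref{finitelemma} shows that, for $\alpha<\beta$, we have $\alpha\mathrel{R_j}\beta$ for all large $j$. If $\alpha\in K_\beta$, then $F(\alpha,\beta)=\{\beta\}$ and $\cf(\alpha)<\cf(\beta)$, so $\alpha\mathrel{R_j}\beta$ for every $j$. Now apply Lemma \ref{criterion}(2).
\end{proof}

\section{Good points and club-increasing sequences}\label{goodsect}

Restricting the matrix of Theorem \ref{omega3thm} to $\omega_1$ and $\omega_2$, and using \cite[Corollary 6.7]{lh}, we obtain a complete answer for $\theta=\omega$ below $\aleph_\omega$.

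\begin{corollary}
Assume $\mathrm{ZFC}$ is consistent, and let $1\leq n<\omega$. The existence of a transitive, uniform, normal $\omega$-covering matrix for $\omega_n$ is consistent if and only if $n\leq3$.
\end{corollary}

Following \cite{lh}, call $\beta$ \emph{good} for a $\theta$-covering matrix $\mathcal{D}$ if $\cf(\beta)>\theta$ and there is an unbounded subset of $\beta$, each proper initial segment of which is contained in some $D(i,\alpha)$ with $\alpha<\beta$. A sequence of non-decreasing functions on $\theta$ is \emph{club-increasing} if it is increasing modulo bounded sets and each term whose index has cofinality above $\theta$ strictly dominates club-many earlier terms on a single final segment of $\theta$.

\begin{corollary}
Let $\mathcal{D}$ be a matrix given by Theorem \ref{mainthm} or Theorem \ref{omega3thm}. Then the good points of $\mathcal{D}$ form a non-stationary set. The functions $i\mapsto\otp(D(i,\beta))$ form a club-increasing sequence that has no exact upper bound all of whose values have cofinality greater than $\theta$.
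\end{corollary}

\begin{proof}
By \cite[Theorem 6.4]{lh}, a transitive $\theta$-covering matrix for $\theta^{+\eta+1}$, where $1\leq\eta<\theta$, is not normal if it has stationarily many good points. This gives the first statement. Transitivity and uniformity make the sequence club-increasing. By normality, an exact upper bound may be taken to have values below $\lambda$. If these all had cofinality above $\theta$, then a single cofinality $\mu\in(\theta,\lambda)$ would occur on an unbounded subset of $\theta$. On this subset, our $\lambda$-sequence would be cofinally interleaved with a $\mu$-sequence, which is impossible.
\end{proof}

Thus the hypothesis $\kappa^{++}<\lambda$ in \cite[Theorem 6.6]{lh}, which produces good points of cofinality $\kappa$, cannot be weakened to $\kappa^{++}\leq\lambda$. Likewise, the stationary reflection hypothesis in \cite[Theorem 7.3]{lh}, which produces exact upper bounds, cannot be dropped for any $\theta$. Our sequences are not obtained from scales, and they do not decide whether a scale of length $\aleph_{\omega+1}$ can have stationarily many bad points of cofinality $\omega_2$.

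The proof of Lemma \ref{properlemma} relies on property $(*)$, which fails for the small models of Section \ref{omega3sect}. This prevents us from combining the two constructions.

\begin{question}
Can there be a normal $\theta$-covering matrix for $\theta^{+3}$ when $\theta$ is regular and uncountable?
\end{question}

\end{document}
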